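\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\hC}{\widehat C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cd}{\operatorname{cd}}
\title[Elementary amenable groups and Euler characteristic zero]
{Four-manifolds with Euler characteristic zero and elementary amenable fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that if a closed $4$-manifold has Euler characteristic zero and elementary amenable fundamental group, then either it is aspherical, or the group is virtually $\Z$ or virtually a solvable Baumslag--Solitar group. This answers a question of Hillman and completes the list of elementary amenable $2$-knot groups. Nothing is assumed about torsion or Hirsch length. One of the lemmas also leads to a proof of Murasugi's conjecture on the centres of groups of positive deficiency.
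\end{abstract}
\maketitle

\section{Introduction}

In 2010, J.\,A.~Hillman completed the topological classification of the $2$-knots whose groups are torsion-free and elementary amenable, and asked whether the condition on torsion can be relaxed; see~\cite[\S4]{Hi10}. Elementary amenable groups are of particular interest here because topological surgery in dimension~$4$ is available over them. Surgery on a $2$-knot gives a closed orientable $4$-manifold with the same group and with Euler characteristic zero. The question is therefore part of the problem of finding all elementary amenable fundamental groups of closed $4$-manifolds $M$ with $\chi(M)=0$, which is studied in \cite[Chapters~3, 8 and~15]{HiBook}.

The classical approach starts from a theorem of Bieri and Strebel: for orientable $M$, such a group $\pi$ is an ascending HNN extension of a finitely generated group $B$. If $B$ has one end and is of type $FP_2$, then $H^2(\pi;\Z\pi)=0$ by a theorem of Brown and Geoghegan~\cite{BG}, and it follows that $M$ is aspherical. Finite generation of $B$ does not suffice for their theorem. Indeed, the product $G$ of two free groups of rank~$2$ is an extension of a finitely generated one-ended normal subgroup with quotient $\Z$, and $H^2(G;\Z G)\ne0$.

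The closest earlier work is~\cite{Hi17}. A theorem stated there excludes locally finite normal subgroups, and the list of virtually solvable $2$-knot groups is deduced from it. The case of infinite Hirsch length is left open. The later paper~\cite{Hi18} invokes the exclusion only for finite normal subgroups, and its Lemma~13 allows for an infinite elementary abelian normal subgroup. We use neither statement.

For $2$-knots, then, the problem is the following: if $\pi$ is an elementary amenable $2$-knot group and $\pi'$ is infinite, must $\pi$ be torsion-free? We show that it must, and we solve the corresponding problem for $4$-manifolds. Manifolds are topological and connected, and we write
\[
G'=[G,G],\qquad BS(1,m)=\langle a,t\mid t^{-1}at=a^m\rangle\quad(m\ne0).
\]

\begin{theorem}\label{thm:main}
Let $M$ be a closed $4$-manifold with $\chi(M)=0$, and suppose that $\pi=\pi_1(M)$ is elementary amenable. Then one of the following holds:
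\begin{itemize}
\item[(a)] $\pi$ is virtually $\Z$;
\item[(b)] $\pi$ is virtually $BS(1,m)$ for some $m\ne0$;
\item[(c)] $M$ is aspherical, and $\pi$ is torsion-free and virtually polycyclic of Hirsch length $4$.
\end{itemize}
\end{theorem}

\begin{corollary}[Hillman's question]\label{cor:knots}
Let $\pi$ be an elementary amenable $2$-knot group. Then either $\pi'$ is finite, or $\pi\cong BS(1,2)$, or $\pi$ is torsion-free and virtually polycyclic of Hirsch length $4$.
\end{corollary}

\begin{proof}[Deduction from Theorem~\ref{thm:main}]
Apply the theorem to the manifold obtained by surgery on the knot. In case~(a) the group $\pi'$ is finite, because $\pi/\pi'\cong\Z$. In case~(b) we have $\pi\cong BS(1,2)$ by Lemma~\ref{lem:fox} below. Case~(c) is the last alternative.
\end{proof}

By \cite[Theorem~2]{Hi10}, a $2$-knot with such a group and with $\pi'$ infinite is therefore Fox's knot or its reflection, or is fibred with closed fibre a flat $3$-manifold or a $\mathrm{Nil}$-manifold.

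Our method of detecting finite subgroups also applies to $2$-complexes. Murasugi~\cite{Mu} conjectured in 1965 that a finitely presented group with nontrivial centre has deficiency at most $1$, with equality only if the group is $\Z^2$ or the centre is $\Z$. The case of an infinite centre is known \cite[Chapter~2]{HiBook}, as is the pro-$p$ analogue~\cite{HS}. Whether a group of positive deficiency can have a nontrivial finite normal subgroup is asked in~\cite{Hi15}.

\begin{theorem}[Murasugi's conjecture]\label{thm:centre}
Let $G$ be a finitely presented group of positive deficiency. Then $G$ has no nontrivial finite normal subgroup. If the centre of $G$ is nontrivial, then the deficiency is $1$, and either $G\cong\Z^2$ or the centre is infinite cyclic.
\end{theorem}

The proof of Theorem~\ref{thm:main} loosely resembles Tursunbaev's solution~\cite{Tu} of Shpilrain's problem on derived subgroups of free groups. There, a nonzero chain in a covering graph is used, through the finiteness of its support, to confine cosets to a finite set. This is combined with a dichotomy for intersections and with the action of a normalizer. Here, finite chains in the universal cover attach a single coset of $B$ to each nontrivial finite $p$-subgroup. We map these cosets to a set in which the stabilizers of two distinct points meet in a torsion group, and pass to normalizers to obtain a global fixed point. The sources of the ingredients are given where they are used.

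\section{Classical results and the case of a virtually cyclic base}

\begin{proposition}[Bieri--Strebel]\label{prop:BS}
Let $\pi$ be a finitely presented group with no nonabelian free subgroup, and suppose that $\pi$ maps onto $\Z$. Then there are an epimorphism $\varphi:\pi\to\Z$ with kernel $\nu$, an element $t$ with $\varphi(t)=1$, and a finitely generated subgroup $B$ such that
\begin{equation}\label{eq:HNN}
t^{-1}Bt\le B,\qquad \nu=\bigcup_{n\ge0}t^nBt^{-n}.
\end{equation}
\end{proposition}

This follows from \cite[Theorem~A]{BS}.

\begin{proposition}\label{prop:EA}
\leavevmode
\begin{itemize}
\item[(a)] The elementary amenable groups form the smallest class that contains the finite and the abelian groups and is closed under extensions and directed unions. Elementary amenable torsion groups are locally finite.
\item[(b)] If the fundamental group of a closed aspherical $4$-manifold is elementary amenable, then it is torsion-free and virtually polycyclic of Hirsch length $4$.
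\end{itemize}
\end{proposition}

Part~(a) is due to Chou \cite[\S2]{Ch}. Part~(b) combines results of \cite{HL} and \cite{Bi}; see \cite[Theorem~A]{DH}.

\begin{proposition}\label{prop:U}
Let $\U=\U(G)\supseteq\Q G$ be the algebra of operators affiliated to the von Neumann algebra of a group $G$.
\begin{itemize}
\item[(a)] There is a dimension function on left, and on right, $\U$-modules which takes values in $[0,\infty]$, is additive on short exact sequences, and satisfies $\dim\U=1$. Nonzero submodules of $\U^n$ have positive dimension.
\item[(b)] If $g\in G$ has infinite order, then $1-g$ is invertible in $\U$.
\end{itemize}
\end{proposition}

See \cite[Chapter~8]{Lu}; part~(b) holds because $1-g$ is injective on $\ell^2G$. For a matrix $X$ over $\U$, let $\rk X$ be the dimension of its image. This rank is subadditive, and it does not increase under multiplication or on passing to a submatrix. The rank of a triangular matrix is at least the sum of the ranks of its diagonal entries.

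\begin{proposition}\label{prop:finite}
Let $P$ be a finite group.
\begin{itemize}
\item[(a)] If $|P|$ is odd, then $P$ is solvable.
\item[(b)] If all Sylow subgroups of $P$ are cyclic, then $P'$ is cyclic.
\item[(c)] If $V\cong(\Z/p)^2$ acts on $P$ and the prime $p$ does not divide $|P|$, then $P$ is generated by the centralizers of the nontrivial elements of $V$.
\item[(d)] If $P$ does not contain $(\Z/2)^2$ and $z\in P$ is an involution, then $[P,z]$ has odd order.
\item[(e)] Suppose that $P$ contains $(\Z/2)^2$ and acts transitively on a set with more than one point, so that every involution fixes exactly one point. Then the action is $2$-transitive.
\end{itemize}
\end{proposition}

Part~(a) is the Feit--Thompson theorem~\cite{FT}. For (b) and (c), see \cite[\S7.6 and \S6.2]{Go}. In~(d) the Sylow $2$-subgroups are cyclic or generalized quaternion, and one applies Burnside's transfer theorem or the Brauer--Suzuki theorem~\cite{BrS}. Part~(e) is contained in Bender's theorem~\cite{Be}; the kernel of the action has odd order and may be factored out.

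The following case of the main theorem is well known.

\begin{lemma}\label{lem:small}
Suppose that \eqref{eq:HNN} holds. If $B$ is finite, then $\pi$ is virtually $\Z$. If $B$ has two ends, then $\pi$ is virtually $BS(1,m)$ for some $m\ne0$.
\end{lemma}

\begin{proof}
If $B$ is finite, then $t^{-1}Bt=B$, so $\nu=B$. Suppose that $B$ has an infinite cyclic normal subgroup of finite index $e$. The $e$-th powers in $B$ generate an infinite cyclic subgroup $\langle a\rangle$ of finite index, which is preserved by all endomorphisms of $B$. Hence $t^{-1}at=a^m$ with $m\ne0$. The subgroup $A=\bigcup_nt^n\langle a\rangle t^{-n}$ is normal in $\pi$, and $[\nu:A]\le[B:\langle a\rangle]$. Thus $A\langle t\rangle\cong BS(1,m)$ has finite index in $\pi$.
\end{proof}

\section{Chains in the universal cover}\label{sec:chains}

In this section $M$ is a closed orientable $4$-manifold with $\chi(M)=0$, and $\pi=\pi_1(M)$ is equipped with $\varphi$, $t$ and a finitely generated subgroup $B$ satisfying \eqref{eq:HNN}. Amenability is not needed. Put $\Gamma=\Z\pi$. Let $C$ be the cellular chain complex of the universal cover of a finite complex homotopy equivalent to $M$. It is a finite free complex of left $\Gamma$-modules, $H_1(C)=0$, and the augmentation $\varepsilon$ identifies $H_0(C)$ with $\Z$.

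Let $S$ be a finite generating set of $B$, and let $F$ be the free group on $S$. Fix an endomorphism $\theta$ of $F$ that lifts $b\mapsto t^{-1}bt$.

Let $\Gamma_n\subset\Gamma$ be the additive span of $\varphi^{-1}(n)$. The Novikov rings are
\[
\Lambda_+=\Big\{\sum_{n\ge d}a_n: d\in\Z,\ a_n\in\Gamma_n\Big\},\qquad
\Lambda_-=\Big\{\sum_{n\le d}a_n: d\in\Z,\ a_n\in\Gamma_n\Big\}.
\]
They are interchanged by the anti-involution $g\mapsto g^{-1}$. Put $\hC=\Lambda_-\otimes_\Gamma C$, so that $C\subset\hC$.

The next two lemmas give a one-sided form of an argument of Hillman and Kochloukova~\cite{HK}. The ring $\A$ is built as in Elek and Szab\'o~\cite{ES}. Recall that a ring is \emph{stably finite} if $XY=I$ implies $YX=I$ for square matrices over it.

\begin{lemma}\label{lem:ring}
There are a stably finite ring $\A$ and ring homomorphisms $\Lambda_\pm\to\A$ that agree on $\Gamma$, such that $\Lambda_-\to\A$ is injective.
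\end{lemma}

\begin{proof}
Let $\A$ be the quotient of $\prod_{n\ge1}M_n(\Gamma)$ by the ideal of sequences $(X_n)$ with $\rk X_n=o(n)$. For square matrices $X,Y$ over $\U(\pi)$, the matrix $X$ maps $\ker(I-YX)$ isomorphically onto $\ker(I-XY)$. Hence $\rk(I-XY)=\rk(I-YX)$, and $\A$ is stably finite.

For $a=\sum a_k\in\Lambda_\pm$ and $i,j\in\Z$, put $a(i,j)=t^ia_{j-i}t^{-j}$. Then
\[
(ab)(i,j)=\sum_{l\in\Z}a(i,l)\,b(l,j).
\]
Let $T_n(a)=(a(i,j))_{1\le i,j\le n}$. Suppose that $a_k=b_k=0$ for $k>d\ge0$. A term with $l>n$ can be nonzero only if $i>n-d$, and a term with $l<1$ only if $j\le d$. Therefore
\[
\rk\big(T_n(ab)-T_n(a)T_n(b)\big)\le2d.
\]
The symmetric estimate holds for $\Lambda_+$. Thus $a\mapsto(T_n(a))$ defines both homomorphisms.

Let $0\ne a\in\Lambda_-$ have highest term $a_d$. Take the indices $i$ with $1\le i,\,i+d\le n$. The corresponding rows $i$ and columns $i+d$ of $T_n(a)$ form a triangular submatrix, and each of its diagonal entries has rank $\rk a_d>0$. So $\rk T_n(a)\ge(n-|d|)\rk a_d$, and the image of $a$ is nonzero.
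\end{proof}

\begin{lemma}\label{lem:filling}
We have $H^2(M;\Lambda_+)=0$. Moreover, there is a $\Lambda_-$-linear map $\eta:\hC_2\to\hC_3$ such that $\partial\eta z=z$ for every cycle $z\in\hC_2$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:plus}
H_i(\Lambda_+\otimes_\Gamma C)=H_i(\pi;\Lambda_+)=0\qquad(i=0,1).
\end{equation}
For $i=0$ this holds because $t-1$ is invertible in $\Lambda_+$. For $i=1$, use the Cayley graph of $\pi$ with respect to $S\cup\{t\}$, whose $1$-chains have basis $e_s$ ($s\in S$) and $e_t$. The relations $st=t\theta(s)$ give cycles
\[
e_s-t\sum_{s'\in S}J_{ss'}e_{s'}+(s-1)e_t,\qquad J_{ss'}\in\Z B.
\]
The matrix $I-tJ$ is invertible over $\Lambda_+$. So every $1$-cycle over $\Lambda_+$ is homologous to a cycle $\lambda e_t$, and $\lambda(t-1)=0$ forces $\lambda=0$. This proves \eqref{eq:plus}.

The free complex $\Lambda_+\otimes_\Gamma C$ is thus split exact in degrees $0$ and $1$. Hence $H^0(M;W)=H^1(M;W)=0$ for every left $\Lambda_+$-module $W$. By Poincar\'e duality,
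\[
H_i(V\otimes_\Gamma C)=0\qquad(i\ge3)
\]
for every right $\Lambda_-$-module $V$. Consequently $\hC_{\ge2}$ is a free resolution of $Q=\hC_2/\partial\hC_3$, and $\operatorname{Tor}_1(V,Q)=0$ for all $V$. Being flat and finitely presented, $Q$ is projective, and this resolution splits.

It follows from these two splittings that $\A\otimes_\Gamma C$ is a split complex whose only homology is the kernel $H$ of $\A\otimes_{\Lambda_-}Q\to\A\otimes_\Gamma C_1$. Therefore
\[
H\oplus(\A\otimes_\Gamma C_{\mathrm{odd}})\cong\A\otimes_\Gamma C_{\mathrm{even}}.
\]
The two free modules have the same rank, since $\chi(M)=0$. Stable finiteness gives $H=0$. The projective module $Q$ embeds in $\A\otimes_{\Lambda_-}Q$, so $Q\to\hC_1$ is injective. Thus $H_2(\hC)=0$, and $H^2(M;\Lambda_+)=0$ by duality.

The module of $2$-cycles is now $\partial\hC_3$, which is a projective direct summand of $\hC_2$. Let $\eta$ be a projection onto it, followed by a section of $\partial$.
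\end{proof}

Let $c$ be an element of prime order $p$, and put $N=1+c+\dots+c^{p-1}$. A \emph{$c$-triple} consists of finite chains $x_i\in C_i$, $i=0,1,2$, such that
\[
\partial x_1=(1-c)x_0,\qquad\partial x_2=Nx_1.
\]
Its \emph{degree} is $\varepsilon(x_0)$. Triples of degree $1$ exist, because $H_0(C)=\Z$ and $H_1(C)=0$.

The next lemma holds for the universal cover of any connected CW complex. It is a chain-level form of the usual comparison between the homology of a finite group and its action on the homology of a cover, as used for Poincar\'e duality complexes in~\cite{Cr} and~\cite{HiBook}.

\begin{lemma}\label{lem:triple}
Let $(x_0,x_1,x_2)$ be a $c$-triple.
\begin{itemize}
\item[(a)] If its degree is $0$, then $x_2$ is the sum of a cycle and a $c$-invariant chain in $C_2$.
\item[(b)] If $x_2$ is such a sum, then the degree is divisible by $p$.
\end{itemize}
\end{lemma}

\begin{proof}
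(a) Write $x_0=\partial b$. Then $x_1-(1-c)b$ is a cycle, so it equals $\partial a$ for some $a$. The chain $x_2-Na$ is a cycle.

(b) In a free $\Z\langle c\rangle$-module, the kernel of $1-c$ is the image of $N$, and the kernel of $N$ is the image of $1-c$. So $x_2-Na$ is a cycle for some $a$. Then $N(x_1-\partial a)=0$, whence $x_1-\partial a=(1-c)b$. Next, $(1-c)(x_0-\partial b)=0$, whence $x_0-\partial b=Nw$. Thus $\varepsilon(x_0)=p\,\varepsilon(w)$.
\end{proof}

The \emph{level} of a coset $gB$ is $\varphi(g)$, and its \emph{parent} is $gtB$. The parent is well defined by \eqref{eq:HNN}. Write $u\preceq v$, and call $v$ an \emph{ancestor} of $u$, if $v$ is obtained from $u$ by taking the parent zero or more times. By \eqref{eq:HNN}, we have $gt^kB=t^{\varphi(g)+k}B$ for large $k$. So any finite set of cosets has a common ancestor.

The group $\pi$ permutes the cells freely. By induction on dimension we can therefore choose a $\pi$-equivariant map $\beta$ from cells to $\pi/B$ such that $\beta(\sigma')\preceq\beta(\sigma)$ whenever $\sigma'$ occurs in $\partial\sigma$. The \emph{height} of $\sigma$ is the level of $\beta(\sigma)$. Heights are preserved by $\nu$, and $\nu$ contains all finite subgroups of $\pi$. The elements of $\hC$ are the formal sums of cells which, for each $n$, involve only finitely many cells of height greater than $n$.

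The cells with $\beta(\sigma)\preceq v$ span a subcomplex $C(v)$ of $C$. The cells of height at most $n$ span the subcomplex
\[
C^{\le n}=\bigoplus_{v\text{ of level }n}C(v).
\]
Let $\mathrm{pr}_v$ denote the projection onto $C(v)$. We say that $v$ \emph{carries} an element $c$ of prime order $p$ if $cv=v$ and $C(v)$ contains a $c$-triple of degree prime to $p$.

\begin{lemma}[On a canonical coset]\label{lem:coset}
To each nontrivial finite subgroup $P\le\nu$ of prime power order one can assign a coset $\omega(P)\in\nu/B$ in such a way that
\begin{equation}\label{eq:omega}
\omega(gPg^{-1})=g\,\omega(P),\qquad \omega(P_1)=\omega(P)\quad\text{if }1\ne P_1\le P,
\end{equation}
where $g$ ranges over $\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1: for every nontrivial finite $p$-subgroup $P$ and every $n$, some coset of level $n$ carries all elements of order $p$ in $P$.}

Let $E$ be a resolution of $\Z$ by finitely generated free $\Z P$-modules. Put $E_{-1}=\Z$, and write $\partial$ also for the augmentation $\varepsilon:E_0\to E_{-1}$. There is a $\Z P$-chain map $f_i:E_i\to C_i$, $0\le i\le2$, with $\varepsilon f_0=\varepsilon$. We construct $\Z P$-maps $h_i:E_i\to\hC_{i+1}$, $-1\le i\le2$, such that
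\begin{equation}\label{eq:homotopy}
f_i=\partial h_i+h_{i-1}\partial\qquad(0\le i\le2).
\end{equation}
Put $h_2=\eta f_2$. Suppose that $h_i$ has been defined, where $i\ge0$. The map $f_i-\partial h_i$ vanishes on the kernel of $\partial:E_i\to E_{i-1}$. For $i=2$ this follows from Lemma~\ref{lem:filling}, and for $i<2$ from \eqref{eq:homotopy} in degree $i+1$. So it factors through $\partial E_i$, which is a direct summand of $E_{i-1}$ as an abelian group. Since $P$ permutes the cells freely and preserves heights, $\hC_i$ is a coinduced $\Z P$-module. Hence the map $\partial E_i\to\hC_i$ extends to the required $\Z P$-map $h_{i-1}$.

Let $h_i'$ be obtained from $h_i$ by deleting all cells of height at most $n$. It is a $\Z P$-map with values in $C$. Put
\[
f_i'=f_i-\partial h_i'-h_{i-1}'\partial=\partial(h_i-h_i')+(h_{i-1}-h_{i-1}')\partial.
\]
By the first expression, $f'$ is a chain map into $C$. By the second, it takes values in $C^{\le n}$. The chain $h_{-1}'(1)$ is finite and $P$-invariant, so $\varepsilon f_0'=k\varepsilon$ with $k\equiv1\pmod p$.

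For $v$ of level $n$, the map $\varepsilon\,\mathrm{pr}_vf_0'$ kills $\partial E_1$, so it equals $k_v\varepsilon$ for an integer $k_v$. The function $v\mapsto k_v$ has finite support, is constant on $P$-orbits, and has sum $k$. Therefore some $v$ is fixed by $P$ and has $k_v$ prime to $p$. If $c\in P$ has order $p$, then $E$ contains a $c$-triple of degree $1$, by exactness. Its image under $\mathrm{pr}_vf'$ shows that $v$ carries $c$.

\smallskip
Since $\eta$ is equivariant and there are finitely many orbits of cells, $\eta$ raises heights by at most some integer $d\ge0$.

\emph{Step 2: two cosets $v,v'$ of level $n$ that carry $c$ have the same ancestor of level $n+d$.}

Suppose that these ancestors $w,w'$ are distinct. Take $c$-triples $(x_i)$ in $C(v)$ and $(x_i')$ in $C(v')$, of degrees $k$ and $k'$ prime to $p$. The triple $y_i=k'x_i-kx_i'$ has degree $0$. By Lemma~\ref{lem:triple}(a), we have $y_2=z+a$, where $z$ is a cycle and $a$ is $c$-invariant.

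Let $\eta':C_2\to C_3$ be obtained from $\eta$ by deleting all cells of height at most $n+d$. This map is $\nu$-equivariant, and $\eta'y_2=0$. Hence
\[
y_2=(z-\partial\eta'z)+(a-\partial\eta'a).
\]
The first summand is a finite cycle. It equals $\partial(\eta-\eta')z$, so it lies in $C^{\le n+d}$. The second summand is $c$-invariant, and it lies in $C^{\le n+d}$ because the other two terms do. Apply $\mathrm{pr}_w$, which commutes with $\partial$ and with $c$. We find that $k'x_2$ is the sum of a cycle and a $c$-invariant chain. This contradicts Lemma~\ref{lem:triple}(b), since the triple $(k'x_i)$ has degree $kk'$.

\smallskip
By Steps 1 and 2, there are cosets of level $-d$ that carry $c$, and they all have the same ancestor $\omega(c)\in\nu/B$ of level $0$. Clearly $\omega(gcg^{-1})=g\,\omega(c)$ for $g\in\nu$. By Step~1, $\omega(c)$ is the same for all elements $c$ of order $p$ in a finite $p$-group $P$. We take this coset as $\omega(P)$.
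\end{proof}

As a first application we recover a result of Hillman; see \cite[\S4]{Hi10} and \cite[Chapter~15]{HiBook}.

\begin{lemma}\label{lem:fox}
A $2$-knot group $\pi$ that is virtually $BS(1,m)$ is isomorphic to $BS(1,2)$.
\end{lemma}

\begin{proof}
Choose $\varphi$, $t$ and $B$ by Proposition~\ref{prop:BS}. The group $\nu$ is virtually a nontrivial subgroup of $\Q$, so $B$ has two ends. Let $\langle a\rangle$ and $A$ be as in the proof of Lemma~\ref{lem:small}. The action of $\nu$ on $A$ gives a $t$-invariant homomorphism $\nu\to\{\pm1\}$. It is trivial, because $\pi/\pi'\cong\Z$. So $a$ is central in $B$, and the torsion elements of $B$ form a finite subgroup $T$ with $B/T\cong\Z$.

We have $t^{-1}Tt=T$, so $T\triangleleft\pi$ and $\pi/T\cong BS(1,r)$ for some $r\ne0$. The abelianization is cyclic only for $r=2$. In particular, $[\nu:B]=\infty$. If $T\ne1$, then the cosets $\omega(P)$ with $P\le T$ form a finite nonempty $\nu$-invariant subset of $\nu/B$, which is impossible.
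\end{proof}

\section{Fixed-point dichotomy}

Let $G$ be a group. Call a $G$-set $\Omega$ \emph{admissible} if
\begin{itemize}
\item[(i)] every element of infinite order fixes exactly one point, and
\item[(ii)] there is a map $\omega$ from the nontrivial finite subgroups of prime power order to $\Omega$ that satisfies \eqref{eq:omega} for all $g\in G$.
\end{itemize}
Admissibility passes to subgroups. By~(i), two points either coincide or have stabilizers that meet in a torsion group.

For $H\le G$, put
\[
\Omega_p(H)=\{\omega(P):P\le H\text{ is a nontrivial finite $p$-group}\}.
\]
If $H$ is finite and $p$ divides $|H|$, this is a single $H$-orbit, by Sylow's theorem. If $H\triangleleft G$, it is $G$-invariant. Note also that the normalizer of $P$ fixes $\omega(P)$.

\begin{lemma}\label{lem:lf}
Suppose that $G$ has an element of infinite order and a nontrivial locally finite normal subgroup $T$. Then $G$ has a fixed point in every admissible $G$-set.
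\end{lemma}

\begin{proof}
It suffices to find $H\triangleleft G$ and a prime $p$ such that $\Omega_p(H)$ is a single point. In particular, it suffices to find a normal subgroup of prime order.

\emph{Case 1: $T$ has a nontrivial normal subgroup without involutions.}
Let $O$ be the product of all such subgroups. Then $O\triangleleft G$, and the finite subgroups of $O$ have odd order. They are solvable by Proposition~\ref{prop:finite}(a).

Suppose that $O$ contains $V\cong(\Z/p)^2$. Let $P$ be a finite group with $V\le P\le O$, and let $\Sigma\ge V$ be a Sylow $p$-subgroup of $P$. Put $L=O_{p'}(P)$ and $\Sigma_0=\Sigma\cap O_{p',p}(P)$. Solvability gives $\Sigma_0\ne1$, and the Frattini argument gives $P=L\,N_P(\Sigma_0)$. For $1\ne x\in V$ we have
\[
\omega(\langle x\rangle)=\omega(V)=\omega(\Sigma)=\omega(\Sigma_0).
\]
This point is fixed by $N_P(\Sigma_0)$. It is also fixed by $L$, by Proposition~\ref{prop:finite}(c). Hence $\Omega_p(P)=\{\omega(V)\}$ for every such $P$, and so $\Omega_p(O)=\{\omega(V)\}$.

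If $O$ contains no $(\Z/p)^2$ for any $p$, then its finite subgroups have cyclic Sylow subgroups. By Proposition~\ref{prop:finite}(b), either $O'$ or $O$ is a nontrivial locally cyclic group. A subgroup of prime order in it is normal in $G$.

\emph{Case 2: we are not in Case 1, and $T$ does not contain $(\Z/2)^2$.}
Then $T$ contains an involution $z$. By Proposition~\ref{prop:finite}(d), the normal subgroup $[T,z]$ of $T$ has no involutions, so it is trivial. Thus $z$ is central in $T$. It is therefore the only involution of $T$, and $\langle z\rangle\triangleleft G$.

\emph{Case 3: $T$ contains $V\cong(\Z/2)^2$.}
Suppose that $\Omega_2(T)$ contains two distinct points $x,y$. Let $g\in G$ have infinite order. Choose a finite group $P$ with $V\le P\le T$ such that $\Omega_2(P)$ contains $x,y,gx,gy$.

An involution $z\in P$ fixes $\omega(\langle z\rangle)$, and it fixes no other point of $\Omega_2(P)$. Indeed, let $z$ fix $u=\omega(\Sigma)$, where $\Sigma$ is a Sylow $2$-subgroup of $P$. The stabilizer $P_u$ contains $\Sigma$, so $z\in h\Sigma h^{-1}$ for some $h\in P_u$. Then $\omega(\langle z\rangle)=hu=u$.

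By Proposition~\ref{prop:finite}(e), there is $h\in P$ such that $hg$ fixes both $x$ and $y$. But $hg$ has infinite order modulo $T$, which contradicts~(i). So $\Omega_2(T)$ is a single point.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
An elementary amenable group $G$ is either a torsion group or has a fixed point in every admissible $G$-set.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:EA}(a). If a normal subgroup has exactly one fixed point, then $G$ fixes that point. By~(i), this proves the assertion for abelian groups. It is trivial for finite groups.

Let $G$ be a directed union of subgroups that satisfy the assertion, and let $g\in G$ have infinite order. Each of these subgroups that contains $g$ fixes the unique fixed point of $g$. Hence so does $G$.

Finally, let $H\triangleleft G$, where $H$ and $G/H$ are elementary amenable and satisfy the assertion, and suppose that $G$ is not a torsion group. If $H=1$, there is nothing to prove. If $H$ is a nontrivial torsion group, then it is locally finite, and Lemma~\ref{lem:lf} applies. Otherwise $H$ has exactly one fixed point.
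\end{proof}

\section{Finitely many relations control the cocycles on the base}

We return to the setting of Section~\ref{sec:chains}, and now assume that $\pi$ is elementary amenable and $B$ is infinite. By Proposition~\ref{prop:EA}(a), $B$ contains an element of infinite order.

Put $\U=\U(\pi)$ and $K=\ker(F\to B)$, and let $F$ act on $\U$ through $B$ by left multiplication. A \emph{cocycle} is a map $f$ with $f(xy)=f(x)+xf(y)$. The cocycles $F\to\U$ form a right $\U$-module isomorphic to $\U^S$. The formula
\[
(\Theta f)(x)=t\,f(\theta x)
\]
defines an endomorphism $\Theta$ of this module. It takes coboundaries to coboundaries, and coboundaries vanish on $K$.

The use of cocycles with values in $\U$, and of the uniqueness of their fixed points, goes back to Peterson and Thom~\cite{PT}. The conclusion of the next lemma is a linear analogue of the condition of bounded depth studied by Mihalik~\cite{Mi}.

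\begin{lemma}\label{lem:depth}
There are a finite set $R\subset K$ and an integer $k$ with the following property. If $f:F\to\U$ is a cocycle and $\Theta^if$ vanishes on $R$ for all $i\ge0$, then $\Theta^jf$ vanishes on $K$ for all $j\ge k$.
\end{lemma}

\begin{proof}
The group $\pi$ is defined by the relations $t^{-1}st=\theta(s)$, $s\in S$, together with the relators in $K$. Since $\pi$ is finitely presented, we may replace $K$ here by a finite subset $R_1$. Let $L$ be the normal closure in $F$ of $\bigcup_{i\ge0}\theta^i(R_1)$, and let $F_\infty$ be the direct limit of copies of $F/L$ along $\theta$. Then $\theta$ induces an automorphism of $F_\infty$, and the defining relations of $\pi$ hold in $F_\infty\rtimes\Z$. So $K$ has trivial image in $F_\infty$. In other words,
\begin{equation}\label{eq:eventually}
\text{for each }x\in K\text{ there is }j\text{ with }\theta^j(x)\in L.
\end{equation}

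Choose finite sets $R_1\subset R_2\subset\cdots$ with union $K$. Let $Z_k$ be the module of cocycles $f$ such that $\Theta^if$ vanishes on $R_k$ for all $i\ge0$. Then $\Theta Z_k\subseteq Z_k$, and all elements of $Z_k$ vanish on $L$. We claim that, for some $k$,
\begin{equation}\label{eq:stable}
f\in Z_k,\quad\Theta^{k+1}f=0\quad\Longrightarrow\quad\Theta^kf=0.
\end{equation}

Otherwise, for every $k$ choose $f_k\in Z_k$ with $\Theta^{k+1}f_k=0\ne\Theta^kf_k$. Let
\[
\Omega=\prod_{k\ge1}\U\Big/\bigoplus_{k\ge1}\U,
\]
with the diagonal left action. An element $g\in\nu$ can be written as $t^mxt^{-m}$ with $m\ge0$ and $x\in F$. Let $u(g)\in\Omega$ be the class of the sequence
\[
t^m\,(\Theta^{k+1-m}f_k)(x)\qquad(k\ge m).
\]
This class does not change when $(m,x)$ is replaced by $(m+1,\theta x)$. Nor does it change when $x$ is multiplied by an element of $K$, because that element lies in $R_k$ for large $k$. So $u$ is well defined. It is a cocycle on each $t^mBt^{-m}$, and hence on $\nu$. Taking $m=0$, we see that $u$ vanishes on $B$. Taking $m=1$ and using that $S$ is finite, we see that $u(tst^{-1})\ne0$ for some $s\in S$.

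Consider the affine action $g*w=gw+u(g)$ of $\nu$ on $\Omega$. By Proposition~\ref{prop:U}(b), every element of infinite order has exactly one fixed point. Since $B$ fixes $0$, there is an equivariant map $\nu/B\to\Omega$. Composing it with the map of Lemma~\ref{lem:coset} shows that $\Omega$ is admissible. By Lemma~\ref{lem:dichotomy}, $\nu$ has a fixed point. This point is $0$, because $B$ contains an element of infinite order. Thus $u=0$, a contradiction. This proves \eqref{eq:stable}.

Fix such a $k$, and put $R=R_k$ and $Y=\Theta^kZ_k$. By \eqref{eq:stable}, $\Theta$ maps $Y$ injectively into itself. As $\dim Y\le|S|$, we obtain $\dim(Y/\Theta^jY)=0$ for all $j$. Let $x\in K$. By \eqref{eq:eventually}, evaluation at $x$ is a linear map $Y\to\U$ that kills $\Theta^jY$ for some $j$. Its image has dimension $0$, and so is zero. Thus all elements of $Y$ vanish on $K$.
\end{proof}

\begin{lemma}\label{lem:H1}
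If $B$ has one end, then $H^1(\pi;\Gamma)=0$ and $H^1(\pi;\Lambda_+/\Gamma)=0$.
\end{lemma}

\begin{proof}
Let $W$ be $\Gamma$ or $\Lambda_+/\Gamma$. Since $B$ is infinite and finitely generated, $W^B=0$. If a cocycle $u:\pi\to W$ vanishes on $B$, then the relations $st=t\theta(s)$ give $u(t)\in W^B$, and so $u=0$. It therefore suffices to show that every cocycle $u:\pi\to W$ restricts to a coboundary on $B$.

As $B$ is finitely generated and has one end, $H^1(B;-)$ vanishes on all free $\Z B$-modules. This settles the case $W=\Gamma$.

Let $W=\Lambda_+/\Gamma$. Lift $u(t)$ to $y=\sum y_n\in\Lambda_+$. Lifting the elements $u(s)$, $s\in S$, we obtain a cocycle $f=\sum f_n:F\to\Lambda_+$, whose components $f_n:F\to\Gamma_n$ are cocycles. Modulo $\Gamma$, we have
\[
t\,f(\theta s)\equiv f(s)+(s-1)y\quad(s\in S),\qquad f(r)\equiv0\quad(r\in R),
\]
where $R$ is as in Lemma~\ref{lem:depth}. These conditions are finite in number. Hence there is $n_0$ such that, for all $n\ge n_0$, the cocycle $f_n$ vanishes on $R$ and $\Theta f_n-f_{n+1}$ is the coboundary of $y_{n+1}$.

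It follows that $\Theta^if_{n_0}$ and $f_{n_0+i}$ agree on $K$ for all $i\ge0$. By Lemma~\ref{lem:depth}, $f_n$ vanishes on $K$ for $n\ge n_0+k$. For these $n$ it is a cocycle on $B$ with values in the free $\Z B$-module $\Gamma_n$, so it is the coboundary of some $z_n\in\Gamma_n$. Then $u|_B$ is the coboundary of the class of $\sum_{n\ge n_0+k}z_n$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:EA}(b), it suffices to show that (a) or (b) holds or that $M$ is aspherical. Each of these alternatives passes from a finite cover to $M$, so we may assume that $M$ is orientable. Then
\[
0=\chi(M)=2-2b_1(M)+b_2(M),
\]
so $\pi$ maps onto $\Z$. Choose $\varphi$, $t$ and $B$ by Proposition~\ref{prop:BS}. Since $B$ is amenable, it has at most two ends. If it is finite or has two ends, then Lemma~\ref{lem:small} gives (a) or (b).

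Suppose that $B$ has one end. In the exact sequence
\[
H^1(M;\Lambda_+/\Gamma)\longrightarrow H^2(M;\Gamma)\longrightarrow H^2(M;\Lambda_+),
\]
the first term vanishes by Lemma~\ref{lem:H1}, and the last by Lemma~\ref{lem:filling}. Hence $H^2(M;\Gamma)=0$. Also $H^1(M;\Gamma)=0$ by Lemma~\ref{lem:H1}, and $H^0(M;\Gamma)=0$ because $\pi$ is infinite. By Poincar\'e duality, the universal cover of $M$ has no homology in degrees $2$, $3$ and $4$. Thus $M$ is aspherical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centre}]
Let $X$ be the $2$-complex of any finite presentation of $G$ with more generators than relators, so that $\chi(X)\le0$. Let $C$ now be the chain complex of its universal cover, and put $\U=\U(G)$.

Suppose that $e\ne0$ is a central idempotent of $\Q G$ with $H_*(G;\U e)=0$. Then $\U e\otimes_{\Z G}C$ is exact in degrees $0$ and $1$. Its second homology is a submodule of a free $\U$-module, and has dimension $\chi(X)\dim\U e\le0$. By Proposition~\ref{prop:U}(a),
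\begin{equation}\label{eq:ez}
\chi(X)=0,\qquad ez=0\quad\text{for every cycle }z\in C_2.
\end{equation}

Let $T\ne1$ be a finite normal subgroup, and take $e=1-|T|^{-1}\sum_{x\in T}x$. Then $H_*(T;\U e)=0$, so $H_*(G;\U e)=0$ by the Lyndon--Hochschild--Serre spectral sequence. Choose $c\in T$ of prime order and a $c$-triple $(x_0,x_1,x_2)$ of degree $1$. The chain $z=(1-c)x_2$ is a cycle, and $ez=z$. By \eqref{eq:ez}, $z=0$. Thus $x_2$ is $c$-invariant, contrary to Lemma~\ref{lem:triple}(b). This proves the first assertion.

The rest of the argument is known. If the centre is nontrivial, it now contains an element $g$ of infinite order. By Proposition~\ref{prop:U}(b), $H_*(\langle g\rangle;\U)=0$, and so $H_*(G;\U)=0$. Taking $e=1$ in \eqref{eq:ez}, we find that $\chi(X)=0$ and that $X$ is aspherical. So the deficiency is $1$, and $\cd G\le2$. If $G$ is abelian, it is $\Z$ or $\Z^2$. The centre of a nonabelian group of finite cohomological dimension $n$ has cohomological dimension at most $n-1$ \cite[Theorem~8.8]{Bi}. So if $G$ is nonabelian, its centre is free by the Stallings--Swan theorem, and is therefore infinite cyclic.
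\end{proof}

\begin{corollary}[Infrasolvmanifolds]
A closed $4$-manifold $M$ is homeomorphic to an infrasolvmanifold if and only if $\chi(M)=0$ and $\pi_1(M)$ is elementary amenable of Hirsch length $h$ with $3\le h\le\infty$.
\end{corollary}

\begin{proof}
By \cite[Theorem~8.1]{HiBook}, $M$ is homeomorphic to an infrasolvmanifold if and only if $\chi(M)=0$ and $\pi_1(M)$ is torsion-free and virtually polycyclic of Hirsch length $4$. The groups in cases (a) and (b) of Theorem~\ref{thm:main} have Hirsch length at most $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} H.~Bender, \emph{Transitive Gruppen gerader Ordnung, in denen jede Involution genau einen Punkt festl\"a\ss t}, J. Algebra \textbf{17} (1971), 527--554.

\bibitem{Bi} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematics Notes, London, 1981.

\bibitem{BS} R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

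\bibitem{BrS} R.~Brauer and M.~Suzuki, \emph{On finite groups of even order whose $2$-Sylow group is a quaternion group}, Proc. Nat. Acad. Sci. U.S.A. \textbf{45} (1959), 1757--1759.

\bibitem{BG} K.\,S.~Brown and R.~Geoghegan, \emph{Cohomology with free coefficients of the fundamental group of a graph of groups}, Comment. Math. Helv. \textbf{60} (1985), 31--45.

\bibitem{Ch} C.~Chou, \emph{Elementary amenable groups}, Illinois J. Math. \textbf{24} (1980), 396--407.

\bibitem{Cr} J.~Crisp, \emph{The decomposition of $3$-dimensional Poincar\'e complexes}, Comment. Math. Helv. \textbf{75} (2000), 232--246.

\bibitem{DH} J.\,F.~Davis and J.\,A.~Hillman, \emph{Aspherical $4$-manifolds with elementary amenable fundamental group}, arXiv:2501.12512.

\bibitem{ES} G.~Elek and E.~Szab\'o, \emph{Sofic groups and direct finiteness}, J. Algebra \textbf{280} (2004), 426--434.

\bibitem{FT} W.~Feit and J.\,G.~Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. \textbf{13} (1963), 775--1029.

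\bibitem{Go} D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{HiBook} J.\,A.~Hillman, \emph{Four-manifolds, geometries and knots}, Geom. Topol. Monogr. \textbf{5} (2002); revised 2022, arXiv:math/0212142.

\bibitem{Hi10} J.\,A.~Hillman, \emph{$2$-knots with solvable group}, arXiv:1003.5408.

\bibitem{Hi15} J.\,A.~Hillman, \emph{Deficiency, commensurators and $4$-dimensional infrasolvmanifolds}, arXiv:1510.00457.

\bibitem{Hi17} J.\,A.~Hillman, \emph{Solvable normal subgroups of $2$-knot groups}, J. Knot Theory Ramifications \textbf{26} (2017), 1750066; arXiv:1610.06629.

\bibitem{Hi18} J.\,A.~Hillman, \emph{Rank $1$ abelian normal subgroups of $2$-knot groups}, arXiv:1807.00293.

\bibitem{HK} J.\,A.~Hillman and D.\,H.~Kochloukova, \emph{Finiteness conditions and $PD_r$-group covers of $PD_n$-complexes}, Math. Z. \textbf{256} (2007), 45--56.

\bibitem{HL} J.\,A.~Hillman and P.\,A.~Linnell, \emph{Elementary amenable groups of finite Hirsch length are locally-finite by virtually-solvable}, J. Austral. Math. Soc. Ser. A \textbf{52} (1992), 237--241.

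\bibitem{HS} J.\,A.~Hillman and A.~Schmidt, \emph{Pro-$p$ groups of positive deficiency}, arXiv:0802.3825.

\bibitem{Lu} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, Berlin, 2002.

\bibitem{Mi} M.~Mihalik, \emph{Bounded depth ascending HNN extensions and $\pi_1$-semistability at infinity}, preprint, 2017.

\bibitem{Mu} K.~Murasugi, \emph{On the center of the group of a link}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1052--1057.

\bibitem{PT} J.~Peterson and A.~Thom, \emph{Group cocycles and the ring of affiliated operators}, Invent. Math. \textbf{185} (2011), 561--592.

\bibitem{Tu} A.~Tursunbaev, \emph{Subgroups of free groups with the same derived subgroup}, arXiv:2609.06755.

\end{thebibliography}
\end{document}
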